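\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\cN}{\overline{N}}

\title{Treewidth and the Fast Robber: \\ a Short Proof for Planar and Apex-Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $c_{\infty}(G)$ be the least number of cops that can catch a robber of unbounded speed in a connected graph $G$.
A theorem of Mehrabian states that $c_{\infty}(G)=\Theta(tw(G))$ if $G$ is planar, or more generally if $G$ excludes a fixed apex graph as a minor.
Earlier proofs contract $G$ to a grid-like graph whose side is linear in the treewidth.
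We give a short proof that needs no such grid: the robber follows a bramble, and one application of Menger's theorem shows that she always has a place to hide.
For planar graphs the proof uses no grid theorem at all, and gives $tw(G)+1\leq 59\,c_{\infty}(G)$.
In general it uses only the qualitative excluded grid theorem, which is itself a consequence of the statement.
We also shorten the proofs of Mehrabian's bounds for interval and chordal graphs.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

In the game of \emph{Cops and Robber}, due to Nowakowski and Winkler~\cite{NW} and Quilliot~\cite{Quilliot}, several cops pursue one robber in a connected graph $G$, and all positions are visible to both sides.
We consider the version with a \emph{fast robber}, introduced by Fomin, Golovach, and Kratochv\'{\i}l~\cite{FGK}.
The cops pick their starting vertices, not necessarily distinct, and then the robber picks hers.
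In every round each cop crosses at most one edge, after which the robber may run along any path that contains no cop.
The cops win if one of them ever steps on her vertex.
The least number of cops that can force a win is the \emph{cop number} $c_{\infty}(G)$.

Mehrabian~\cite{Mehrabian} compared the cop number with the treewidth $tw(G)$.
He showed that $tw(G)+1$ cops always suffice, and that this is right up to a constant factor when the degrees are bounded.
Vertices of large degree are the obstacle to a general lower bound, since a cop on such a vertex threatens a large part of the graph.
His main theorem~\cite[Theorem~5.2]{Mehrabian} overcomes this obstacle for planar graphs and beyond.
Call $H$ an \emph{apex graph} if $H-z$ is planar for some vertex $z$.
The theorem says that for every fixed apex graph $H$, the graphs $G$ with no $H$ minor satisfy
$$c_{\infty}(G)=\Theta(tw(G)).$$
The purpose of this paper is to give a simpler proof of it.

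The proof in~\cite{Mehrabian} invokes a bidimensionality theorem~\cite{DFHT,DH}.
Behind that theorem lie two steps: finding a grid minor of side $\Omega(tw(G))$, and contracting $G$ onto a grid of comparable side while keeping control of the extra edges.
The planar case was published by Alon and Mehrabian~\cite{AM}.
They later reported that their proof of the lower bound was incomplete, and completed it~\cite{AMcorrection} using contractions to triangulated grids (for which see~\cite{FGT}).
Both routes need the linear relation between treewidth and grid minors.
Demaine and Hajiaghayi~\cite{DH} derived this relation for $H$-minor-free graphs from the graph minor structure theorem, and the later proofs~\cite{KK,GSTW} are also substantial.

Our proof takes neither step.
If $k$ cops win, then for some placement of them every component of the undominated part of $G$ can be cut off from a given bramble by $k$ vertices.
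Contract these components, and divide the resulting graph into breadth-first layers.
A path that crosses many layers passes next to many cops, so a count of edges and Menger's theorem confine the bramble to $O(1)$ layers at the cost of $O(k)$ vertices.
These layers have bounded treewidth, so only $O(1)$ components have to be cut off, and the bramble has order $O(k)$.

The bounded treewidth of a few layers is elementary for planar graphs.
For general $H$ it follows in one paragraph from the excluded grid theorem, applied to a grid whose size depends on $H$ alone, so any bound in that theorem will do.
This much is unavoidable, because Mehrabian's theorem implies the excluded grid theorem.

In Section~\ref{sec:treewidth} we describe the robber's strategy and recover the bounds of~\cite{Mehrabian} for arbitrary graphs.
In Section~\ref{sec:planar} we prove the main theorem.
Sections~\ref{sec:interval} and~\ref{sec:chordal} are independent of it, and contain shortened proofs of the results of~\cite{Mehrabian} on interval and chordal graphs.
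Two questions are posed in Section~\ref{sec:open}.

\subsection{Preliminaries and notation}

Graphs are finite and simple.
The graph $G$ in which the game is played is connected, and has $n$ vertices and maximum degree $\Delta(G)$.
For a set $A$ of vertices, $\cN(A)$ consists of $A$ and all neighbours of its vertices, and $A$ \emph{dominates} every subset of $\cN(A)$.
A set of vertices is \emph{connected} if it is nonempty and induces a connected subgraph.
We identify components with their vertex sets.
For minors, tree decompositions, and Menger's theorem, see~\cite{Diestel}.

\section{Cop Number and Brambles}
\label{sec:treewidth}

A \emph{bramble} is a family of connected sets such that the union of any two is connected.
A set of vertices \emph{covers} a family if it meets all its members, and the \emph{order} of a bramble is the least size of a cover.
As in~\cite{Mehrabian}, we use the duality theorem of Seymour and Thomas.

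\begin{theorem}[\cite{ST}]
\label{thm:duality}
The largest order of a bramble in a graph is its treewidth plus one.
\end{theorem}

In the game of Seymour and Thomas the robber stays in a member of a bramble that contains no cop.
We adapt this strategy.
Our robber does not need a whole member to be undominated, only to be sure of reaching a cop-free member after the cops' next move.

\begin{definition}[refuge]
Fix a bramble $\mathcal B$ in $G$ and an integer $k\geq 1$, and let $C\subseteq V(G)$.
A component $D$ of $G-\cN(C)$ is a \emph{refuge from $C$} if for every $S\subseteq \cN(C)$ with $|S|\leq k$, some member of $\mathcal B$ meets $D$ and avoids $S$.
\end{definition}

\begin{lemma}
\label{lem:refuge}
If $k$ cops can catch the robber, then there is a set $C$ with $1\leq |C|\leq k$ from which there is no refuge.
\end{lemma}

\begin{proof}
Suppose not. We show that the robber can always end her turn in a refuge from the set occupied by the cops.
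She can start in one.
Assume that she is in a refuge $D$ from $C$, and that the cops move from $C$ to $C'$.
Let $D'$ be a refuge from $C'$.
Since $C'\subseteq \cN(C)\cap\cN(C')$, both $D$ and $D'$ avoid $C'$, and we may take $S=C'$ in the definition of each.
This gives $B,B'\in\mathcal B$ that avoid $C'$ and meet $D$ and $D'$, respectively.
The set $D\cup B\cup B'\cup D'$ is connected and contains no cop, so the robber has not been caught and can run to $D'$.
\end{proof}

\begin{theorem}[\cite{Mehrabian}]
\label{thm:general}
Every connected graph $G$ satisfies
$$\frac{tw(G)+1}{\Delta(G)+1}\leq c_{\infty}(G)\leq tw(G)+1.$$
\end{theorem}

\begin{proof}
Let $k=c_{\infty}(G)$, let $\mathcal B$ have order $tw(G)+1$, and take $C$ from Lemma~\ref{lem:refuge}.
A member of $\mathcal B$ avoiding $\cN(C)$ would lie in a refuge.
So $\cN(C)$ covers $\mathcal B$, and $tw(G)+1\leq k(\Delta(G)+1)$.

The upper bound is the usual sweep of a tree decomposition $(T,W)$ of minimum width.
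The cops fill a bag $W_x$.
Let $y$ be the neighbour of $x$ in the component of $T-x$ whose bags contain the robber.
One cop stays on each vertex of $W_x\cap W_y$, which keeps her on that side, while the others walk to fill $W_y$.
Repeating this, the cops advance in $T$ without ever turning back, so they catch her.
\end{proof}

Both bounds are attained, by the following examples from~\cite{Mehrabian}.
For the lower bound take $K_n$.
For the upper bound take $m\geq4$ hubs, and join each pair by $m$ internally disjoint paths of length three.
One bag for the hubs and one for each path show that the treewidth is at most $m-1$, while $m-1$ cops can neither dominate all hubs nor separate two unoccupied ones.

\section{Planar and Apex-Minor-Free Graphs}
\label{sec:planar}

In this section we remove the dependence on $\Delta(G)$ when an apex graph is excluded.
We need three classical facts.

\begin{proposition}
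\label{prop:facts}
\leavevmode
\begin{itemize}
\item[(a)] {\rm(\cite{Mader})} For every graph $H$ there is a positive integer $d$ such that every $H$-minor-free graph $J$ has at most $d|V(J)|$ edges.
\item[(b)] {\rm(\cite{RS3})} A planar graph of radius at most $r$ has treewidth at most $3r+1$.
\item[(c)] {\rm(\cite{RS5})} Every planar graph is a minor of some square grid, and for each $q$ the graphs with no $q\times q$ grid minor have bounded treewidth.
\end{itemize}
\end{proposition}

The use of a few consecutive breadth-first layers goes back to Baker~\cite{Baker}, and the next lemma is due to Eppstein~\cite{Eppstein}.
For completeness we include the proof of Hendrey and Wood~\cite[Lemma~10]{HW}.

\begin{lemma}
\label{lem:layers}
For every apex graph $H$ and integer $r\geq0$ there is an integer $t$ with the following property.
If $Q$ has no $H$ minor and $Z\subseteq V(Q)$ is connected, then the vertices at distance $1,\dots,r$ from $Z$ induce a subgraph of treewidth less than $t$.
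For planar $Q$ one may take $t=3r+2$.
\end{lemma}

\begin{proof}
If $Q$ is planar, contract $Z$, delete the vertices at distance more than $r$ from it, and apply Proposition~\ref{prop:facts}(b).

In general, choose $z$ and $q$ so that $H-z$ is a minor of the $q\times q$ grid.
By Proposition~\ref{prop:facts}(c), it suffices to show that the subgraph has no $q^r\times q^r$ grid minor.
We use induction on $r$; for $r=0$ the subgraph is empty.
Given such a minor with $r\geq1$, divide the grid into $q\times q$ blocks, and regard each block as the union of its branch sets.
If some block lies entirely at distance $r$ from $Z$, then contracting all vertices at distance less than $r$ into one vertex yields an $H$ minor.
Otherwise, contract every block.
The new vertices lie outside $Z$, are within distance $r-1$ of $Z$, and span a $q^{r-1}\times q^{r-1}$ grid, contrary to the induction hypothesis.
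\end{proof}

\begin{theorem}
\label{thm:main}
For every apex graph $H$ there is a constant $K$ such that every connected graph $G$ with no $H$ minor satisfies
$$\frac{tw(G)+1}{K}\leq c_{\infty}(G)\leq tw(G)+1.$$
For planar $G$ one may take $K=59$.
\end{theorem}

\begin{proof}
The upper bound is in Theorem~\ref{thm:general}.
Take $d$ from Proposition~\ref{prop:facts}(a), put $s=4d+1$, and take $t$ from Lemma~\ref{lem:layers} with $r=2s$.
Let $k=c_{\infty}(G)$, and let $\mathcal B$ be a bramble of order $tw(G)+1$.
We will cover $\mathcal B$ with at most $(d+1+t)k$ vertices.

Take $C$ from Lemma~\ref{lem:refuge}.
Partition $V(G)$ into \emph{cells}: the components of $G-\cN(C)$, and the single vertices of $\cN(C)$.
Since no component is a refuge,
\begin{equation}
\label{eq:cell}
\text{the members of $\mathcal B$ meeting any one cell have a cover of size at most $k$.}
\end{equation}
Let $Q$ be the minor of $G$ obtained by contracting every cell.
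Fix $c_0\in C$, and define the \emph{level} of a cell, and of each vertex in it, to be its distance in $Q$ from $\{c_0\}$.
The levels of the ends of an edge of $G$ differ by at most one.
If they differ, then the ends lie in different cells, so one of them is in $\cN(C)$.

First we locate the bramble.
Let $i$ be the largest integer such that some $B^*\in\mathcal B$ has all its levels at least $i$.
Each $B\in\mathcal B$ has a vertex of level at most $i$, and, as $B\cup B^*$ is connected, also a vertex of level at least $i-1$.
Being connected, $B$ meets the set $A$ of vertices of level $i-1$ or $i$.

Next we separate $A$ from the set $F$ of vertices of level at most $i-1-s$ or at least $i+s$.
A path from $A$ to $F$ in $G-C$ has an edge between levels $j$ and $j+1$ for $s=4d+1$ consecutive values of $j$.
Such an edge has an end adjacent to a vertex of $C$, whose level is in $\{j-1,j,j+1,j+2\}$.
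Taking every fourth value of $j$, we see that the path has at least $d+1$ distinct neighbours in $C$.
If there are $p$ disjoint such paths, then contracting them gives a bipartite minor of $G$ with $p+|C|$ vertices and at least $(d+1)p$ edges.
Hence
$$(d+1)p\leq d(p+k),$$
that is, $p\leq dk$.
By Menger's theorem in $G-C$, some set $X\supseteq C$ with $|X|\leq(d+1)k$ meets every path from $A$ to $F$ in $G$.

It remains to cover the family $\mathcal B'$ of members of $\mathcal B$ that avoid $X$.
These members are connected and meet $A$, so they avoid $F$.
They also avoid $c_0$.
Their images in $Q$ therefore form a bramble in the subgraph induced by the positive levels among $i-s,\dots,i+s-1$.
This subgraph has treewidth less than $t$, by Lemma~\ref{lem:layers} with $Z$ the set of cells of level at most $\max\{0,i-s-1\}$.
So by Theorem~\ref{thm:duality} there are at most $t$ cells whose union meets every member of $\mathcal B'$, and by~\eqref{eq:cell} at most $tk$ vertices cover $\mathcal B'$.
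Together with $X$ they cover $\mathcal B$, which proves the theorem with $K=d+1+t$.

The edge bound was applied only to a bipartite minor of $G$.
If $G$ is planar, Euler's formula thus allows $d=2$.
Then $s=9$, and since $Q$ is planar we may take $t=56$, giving $K=59$.
\end{proof}

The planar case did not use Proposition~\ref{prop:facts}(c).
The general case implies the excluded grid theorem, as follows.
Let $H$ be the $q\times q$ grid with a dominating vertex added, and note that $H-x$ contains that grid for every vertex $x$.
If $G_0$ has no $q\times q$ grid minor, then adding a dominating vertex to $G_0$ gives an $H$-minor-free graph with cop number one.
Hence $tw(G_0)<K$.

The consequences drawn in~\cite{Mehrabian} follow as they do there.

\begin{corollary}
For connected graphs excluding a fixed apex graph as a minor, $c_{\infty}(G)=O(\sqrt n)$, and $c_{\infty}(G)$ can be approximated within a constant factor in polynomial time.
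\end{corollary}

\begin{proof}
Both statements hold for treewidth, by~\cite{AST} and~\cite{FHL}, respectively.
\end{proof}

\section{Interval Graphs}
\label{sec:interval}

Here $G$ is the intersection graph of a family of closed intervals, and we identify each vertex with its interval.
Mehrabian~\cite{Mehrabian} proved that $c_{\infty}(G)=O(\sqrt n)$ and gave a 3-approximation algorithm.
Dereniowski, Gaven\v{c}iak, and Kratochv\'{\i}l~\cite{DGK} later showed that the game on interval graphs can be decided in polynomial time.
We keep Mehrabian's three teams of cops and his robber strategy, and shorten the analysis by means of the standard greedy algorithm for domination.

\begin{lemma}
\label{lem:greedy}
Given $U\subseteq V(G)$, one can find in polynomial time a smallest set dominating $U$, and equally many vertices of $U$ with pairwise disjoint closed neighbourhoods.
\end{lemma}

\begin{proof}
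Repeatedly take the undominated $u\in U$ whose right end is leftmost, and select the member of $\cN(\{u\})$ that reaches furthest right.
Each later $u$ lies strictly to the right of this selected interval, so the sets $\cN(\{u\})$ are disjoint.
Any set dominating $U$ meets all of them.
\end{proof}

\begin{definition}[thin point, block, $w$]
A real number is \emph{$k$-thin} if it lies in at most $k$ of the intervals.
The connected components of the set of all other real numbers are the \emph{$k$-blocks}.
Let $w$ be the least $k\geq1$ such that, for every $k$-block, the intervals contained in it can be dominated by at most $k$ vertices of $G$.
\end{definition}

\begin{theorem}
We have $w\leq c_{\infty}(G)\leq 3w\leq 3\sqrt n$, and $w$ can be computed in polynomial time.
\end{theorem}

\begin{proof}
An interval contained in a $k$-block has a closed neighbourhood of size at least $k+1$.
By Lemma~\ref{lem:greedy}, at most $n/(k+1)$ vertices dominate all such intervals.
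For $k=\lfloor\sqrt n\rfloor$ this is less than $k+1$, so $w\leq\sqrt n$.
The same lemma lets us compute $w$.

Suppose there are $k=w-1\geq1$ cops, and take a $k$-block $J$ for which the condition defining $w$ fails.
Wherever the cops stand, the unoccupied intervals that meet $J$ contain all points of $J$, and so form a connected set.
The robber can therefore run, in every round, to an undominated interval contained in $J$.

Now suppose there are three teams of $w$ cops.
Choose $w$-thin points $x_0<\dots<x_m$, with all intervals inside $(x_0,x_m)$, including a point between any two consecutive $w$-blocks and a point in every interval that has a $w$-thin point.
The intervals inside $(x_j,x_{j+1})$ then lie in a single $w$-block.
Assume that one team occupies all intervals containing $x_j$ and that the robber is to the right of $x_j$, as is the case for $j=0$.
A second team occupies all intervals containing $x_{j+1}$.
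If the robber is now inside $(x_j,x_{j+1})$, she cannot leave, and the third team catches her by dominating the intervals there.
Otherwise she is to the right of $x_{j+1}$, the first team is released, and we continue with $j+1$.
No interval is to the right of $x_m$, so she is caught.
\end{proof}

\section{Chordal Graphs}
\label{sec:chordal}

A graph is \emph{chordal} if all its induced cycles are triangles.
Mehrabian~\cite{Mehrabian} built chordal graphs with large cop number by a recursive doubling construction.
The following explicit variant of it can be analysed directly.

\begin{theorem}
For every $n\geq4$, some connected chordal graph on $n$ vertices has $c_{\infty}(G)=\Omega(n/\log n)$.
\end{theorem}

\begin{proof}
Let $h$ be the largest integer with $(h+1)2^h\leq n$.
In the complete binary tree of height $h$, replace each node at height $j$ by a clique of size $2^j$, the leaves having height $0$.
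Add the spare vertices to the root clique, and join the cliques of adjacent nodes completely.
An induced cycle of length at least four would use each clique at most once, and would give a cycle in the tree.
So the graph is chordal.

Suppose there are fewer than $2^{h-1}$ cops.
On each turn the robber selects a branch from the root to a leaf, always descending to a child whose subtree holds no more cops than its sibling's, and she goes to that leaf.
The subtree at height $j$ on this branch holds fewer than $2^{j-1}$ cops, so every clique of the branch has an unoccupied vertex.
This is still true after the cops move.
It is clear for the root, and for $j<h$ the cops in the clique at height $j$ have come from the subtree at height $j+1$, so there are fewer than $2^j$ of them.
Thus the robber is not caught, and she can run up the old branch and down the new one.
Hence $c_{\infty}(G)\geq2^{h-1}=\Omega(n/\log n)$.
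\end{proof}

\section{Open Problems}
\label{sec:open}

\begin{enumerate}
\item
We have not tried to optimize the constant $59$ in Theorem~\ref{thm:main}.
What is the best constant for planar graphs?
For square grids, Kinnersley and Townsend~\cite{KT} showed that the cop number is within one of the treewidth.

\item
Theorem~\ref{thm:main} obtains a linear bound from the purely qualitative Lemma~\ref{lem:layers}.
Is there an equally short way to deduce from that lemma the known fact~\cite{DH,HW} that $t$ can be taken linear in $r$?
\end{enumerate}

\end{document}
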